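\documentclass[11pt,a4paper]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage[authoryear,square]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{inftheorem}{Informal Theorem}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\tv}{\tilde{v}}

\title{\bf Short Proofs of the Query Bounds for Approximate-EFX Allocations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the allocation of $m$ indivisible goods to $n$ additive agents by algorithms that see each agent's ranking of the goods and may ask for a few of her values. Filos-Ratsikas, Kalantzis and Voudouris showed that $O(n+k\log m)$ queries per agent turn any $\rho$-EFX algorithm into a $\rho/(2m^{1/(k+1)})$-EFX algorithm, and that a constant approximation needs $\Omega(\log m/\log\log m)$ queries. We give short proofs of both results. For the first, one counting step replaces the induction and its case analysis. For the second, we apply the AM--GM inequality to a harmonic valuation, which also improves the bound to $\Omega(\log m)$. Finally, we show that a different algorithm achieves the same tradeoff without the additive term $n$ in the number of queries.
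\end{abstract}

\section{Introduction}

Indivisible goods cannot always be divided without envy. A standard relaxation is \emph{envy-freeness up to any good} (EFX) \citep{CKM19}, under which an agent's envy for a bundle must disappear whichever good is deleted from it. For additive valuations, EFX can always be achieved up to a constant factor \citep{PR20,AMN20}. The algorithms that do so assume that every agent reports a number for every good, which is much more to ask than a ranking.

\citet{FKV26} therefore studied algorithms that receive the rankings and must obtain any numbers through queries. The central question in their setting is the following.

\begin{quote}
\emph{Once the rankings are known, how many values must each agent reveal to guarantee a given approximation of EFX?}
\end{quote}

\noindent Their main result answers it with a pair of bounds. The purpose of this paper is to prove those bounds by simpler arguments. We fix the notation first.

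\subsection{The Model}

There are $n\ge 2$ agents and a set $G$ of $m\ge n$ goods. Agent $i$ has a value $v_i(g)\ge 0$ for each good $g$, and $v_i(S)=\sum_{g\in S}v_i(g)$ for $S\subseteq G$. An \emph{allocation} $\bX=(X_1,\dots,X_n)$ partitions all of $G$ into $n$ possibly empty bundles. For $\alpha\in(0,1]$, it is \emph{$\alpha$-EFX} if
\[
v_i(X_i)\ \ge\ \alpha\cdot v_i(X_j\setminus\{g\})\qquad\text{for all } i\ne j \text{ and all } g\in X_j .
\]
The deleted good may have value zero. The condition is trivial when $|X_j|\le 1$.

Algorithms are deterministic. They receive a ranking $\succ_i$ of the goods for each agent, where $g\succ_i h$ implies $v_i(g)\ge v_i(h)$, and they may adaptively \emph{query} single values $v_i(g)$. The \emph{top goods} of an agent are the first $n-1$ goods in her ranking. The goods whose value reaches, or exceeds, a given threshold form a prefix of the ranking, so a binary search finds them with $O(\log m)$ queries. A \emph{full-information} algorithm receives all the values.

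\subsection{Our Contribution}

The main result of \citet{FKV26}, their Informal Theorem~2, can be summarized as follows.

\begin{inftheorem}\label{inf:main}
The number of queries per agent needed for a constant approximation of EFX is polylogarithmic in $m$.
\end{inftheorem}

\noindent Its formal content consists of two statements, their Theorems~3.1 and~3.3.
\begin{itemize}
\item[(A)] For every $k\ge1$ and every full-information $\rho$-EFX algorithm, their \textsc{$\rho$-Virtual-EFX} algorithm uses $O(n+k\log m)$ queries per agent and returns a $\rho/(2m^{1/(k+1)})$-EFX allocation.
\item[(B)] If $\sqrt{k}\le m^{1/(2k-1)}$, then no algorithm with $k$ queries per agent guarantees an EFX factor better than $O(\sqrt{k}\cdot m^{-1/(2k-1)})$. Here, as in their proof, $m-n=\Omega(m)$.
\end{itemize}
We prove both from first principles in Section~\ref{sec:main}.

\medskip\noindent{\bf The positive result.}
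The original proof of (A) locates an agent's top goods one at a time, by induction. Each stage considers three possible owners of the good, and then splits according to whether the envied bundle contains a good that was rounded to zero. We show that none of this is needed. If the rounding error is kept as an additive term, it suffices that the agent's bundle is worth a $\rho$ fraction of her $(n-1)$-th good. This follows by comparing $n-1$ goods with $n-2$ agents (Theorem~\ref{thm:upper}). The argument works for any spacing of the thresholds, and so it also doubles the constant obtained from $O(n+\log^2m)$ queries (Corollary~\ref{cor:upper}).

\medskip\noindent{\bf The negative result.}
The original proof of (B) builds blocks of goods with tuned sizes and values, and distinguishes cases according to which block escapes the queries. We instead give value $1/p$ to the $p$-th good below the top goods, and apply the AM--GM inequality to the queried positions (Theorem~\ref{thm:lower}). This needs no blocks, and it removes both the factor $\sqrt k$ and the restriction on $k$. As a result, a constant approximation needs $\Omega(\log m)$ queries (Corollary~\ref{cor:lower}).

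\medskip\noindent{\bf Many agents.}
The bound in (A) is polylogarithmic in $m$ only when $n$ is. In Section~\ref{sec:many} we obtain the factor $1/(2m^{1/(k+1)})$ from $O(k\log m)$ queries, with no black box. Thus the positive half of Informal Theorem~\ref{inf:main} holds for every $n$. That section is not needed for (A) or (B).

\subsection{Related Work and Discussion}

The closest work is that of \citet{FKV26}, and we know of no other proof of (A) or (B). The algorithm in Section~\ref{sec:main} is theirs, and we change only its analysis and free one parameter. Our lower bound keeps their opening move, which is to use a common ranking and force its top goods to be allocated as singletons. The query model and the binary search for geometric thresholds come from the work of \citet{ABFV21} on distortion in voting.

The rest of our lower bound is close in spirit to that of \citet{Fu11} for approximating the sum of a sorted list. That proof uses blocks whose values are inversely proportional to their sizes, and raises all unqueried blocks at once. We raise the values between all consecutive queries at once, and the AM--GM inequality gives the exponent $2k-1$.

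Section~\ref{sec:many} uses the envy-cycle elimination of \citet{LMMS04}. Under full information, this procedure is known to give $1/2$-EFX when it is preceded by one round of picks \citep{CCLW19,MS23}. We follow the analysis of \citet{MS23}, and add a way to handle very valuable goods without learning their values. \citet{AMN20} gave a full-information $(\phi-1)$-EFX algorithm, where $\phi-1\approx0.618$, and a recent preprint reports a larger factor \citep{HV26}. Any such algorithm can serve as the black box in (A).

\section{Query-Enhanced Algorithms}\label{sec:main}

Algorithm~\ref{alg:virtual} learns the top values of each agent exactly and rounds her other values down to one of $k$ thresholds with common ratio $q$, or to zero. It passes the resulting \emph{virtual} valuations to a full-information algorithm. For $q=m^{1/(k+1)}$ this is the algorithm in (A).\footnote{A good outside the top goods whose value equals $t_i$ is rounded to $t_i/q$, as in the verbal description of \citet{FKV26}.}

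\begin{algorithm}[ht]
\caption{\textsc{$\rho$-Virtual-EFX}, with an integer $k\ge1$ and a ratio $q>1$}\label{alg:virtual}
\begin{algorithmic}[1]
\For{each agent $i$}
\State Query her $n-1$ top goods, and let $t_i$ be the smallest of their values.
\State Run a binary search for each of the thresholds $t_iq^{-1},\dots,t_iq^{-k}$.
\State For each top good $g$, set $\tv_i(g)\gets v_i(g)$.
\State For each other good $g$, let $\tv_i(g)$ be $v_i(g)$ rounded down to $\{t_iq^{-1},\dots,t_iq^{-k},0\}$.
\EndFor
\State \Return the allocation $\bX$ that the $\rho$-EFX algorithm computes for $(\tv_1,\dots,\tv_n)$.
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:upper}
Algorithm~\ref{alg:virtual} uses $O(n+k\log m)$ queries per agent, and its output is $\frac{\rho}{q+mq^{-k}}$-EFX. For $q=m^{1/(k+1)}$, this factor equals $\frac{\rho}{2m^{1/(k+1)}}$.
\end{theorem}

\begin{proof}
Each agent answers $n-1$ queries and $k$ binary searches. Fix agents $i\ne j$ with $|X_j|\ge2$, and a good $g\in X_j$. By the rounding rule, every good $h$ satisfies
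\begin{equation}\label{eq:round}
\tv_i(h)\ \le\ v_i(h)\ \le\ q\,\tv_i(h)+q^{-k}t_i .
\end{equation}
The $n-2$ agents other than $i$ and $j$ cannot hold all $n-1$ top goods of $i$ as singletons. So one of these goods lies in $X_i$, or lies in another bundle and remains there after some other good is deleted. Its virtual value is at least $t_i$, and $\bX$ is $\rho$-EFX for the virtual valuations, so either way $\tv_i(X_i)\ge\rho\,t_i$. Summing \eqref{eq:round} now gives
\[
v_i(X_j\setminus\{g\})\ \le\ q\,\tv_i(X_j\setminus\{g\})+mq^{-k}t_i
\ \le\ \frac{q+mq^{-k}}{\rho}\,\tv_i(X_i)
\ \le\ \frac{q+mq^{-k}}{\rho}\,v_i(X_i).\qedhere
\]
\end{proof}

This proves (A). Another choice of $q$ makes the loss relative to the black box arbitrarily small.

\begin{corollary}\label{cor:upper}
For every constant $\varepsilon>0$ and every full-information $\rho$-EFX algorithm, $O(n+\log^2m)$ queries per agent suffice to compute a $\frac{\rho}{1+\varepsilon}$-EFX allocation.
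\end{corollary}

\begin{proof}
Take $q=1+\varepsilon/2$ and the least $k\ge1$ with $mq^{-k}\le\varepsilon/2$. Then $k=O(\log m)$.
\end{proof}

With the algorithm of \citet{AMN20} the factor is $\frac{\phi-1}{1+\varepsilon}$, which is twice the factor in Corollary~3.2 of \citet{FKV26}. We turn to the negative result.

\begin{theorem}\label{thm:lower}
Suppose that an algorithm makes at most $k\ge1$ queries per agent and returns an $\alpha$-EFX allocation on every instance with $n$ agents and $m$ goods. Then
\[
m-n+1\ \le\ (2/\alpha)^{2k-1}.
\]
\end{theorem}

\begin{proof}
Put $M=m-n+1$ and $T=(k+1)/\alpha$. We may assume $k\le M$, since otherwise $M<k\le2^{2k-1}$. Give all agents the ranking
\[
g_1\succ\dots\succ g_{n-1}\succ h_1\succ\dots\succ h_M,
\]
with value $T$ for each top good $g_\ell$ and value $1/p$ for each \emph{tail} good $h_p$. (If ties are broken by a fixed order, name the goods in that order.) Let $\bX$ be the output. If we change an agent's unqueried values while respecting the ranking, the algorithm still returns $\bX$, so $\bX$ must remain $\alpha$-EFX. We use this twice.

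\medskip\noindent{\bf Lowering the tail.}
Some agent receives no top good. Lower her value for each tail good to that of the first tail good at or after it for which she was queried, or to $0$ if there is none. A queried good $h_p$ passes the value $1/p$ to at most $p$ goods, so her bundle is now worth at most $k<\alpha T$. Hence no top good shares a bundle with another good. Therefore $n-1$ agents hold one top good each, and the remaining agent holds the whole tail.

\medskip\noindent{\bf Raising the tail.}
Consider the agent who holds $g_{n-1}$. Mark exactly $k$ of the goods $g_{n-1},h_1,\dots,h_M$, including all those for which she was queried. Let $w\le T$ be the value of the first marked good. Let the other marked goods be $h_{p_1},\dots,h_{p_{k-1}}$ in order, and put $p_k=M$. Change her values to
\[
w\ \text{ on } g_{n-1},h_1,\dots,h_{p_1-1},
\qquad\text{and}\qquad
1/p_\ell\ \text{ on } h_{p_\ell},\dots,h_{p_{\ell+1}-1}\quad(1\le\ell<k).
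\]
This respects the ranking and preserves the values of the marked goods. Her $\alpha$-EFX condition towards the tail, with $h_M$ deleted, reads
\[
(p_1-1)\,w+\sum_{\ell=1}^{k-1}\Big(\frac{p_{\ell+1}}{p_\ell}-1\Big)\ \le\ \frac{w}{\alpha}.
\]
All terms on the left are non-negative, so $p_1\le1+1/\alpha\le2/\alpha$. If $k\ge2$, the same inequality shows that the ratios $p_{\ell+1}/p_\ell$ have average at most $1+\frac{T}{(k-1)\alpha}\le1+3/\alpha^2\le4/\alpha^2$. By the AM--GM inequality,
\[
M\ =\ p_1\prod_{\ell=1}^{k-1}\frac{p_{\ell+1}}{p_\ell}\ \le\ \frac2\alpha\Big(\frac4{\alpha^2}\Big)^{k-1}=\ (2/\alpha)^{2k-1},
\]
where the product is empty for $k=1$.
\end{proof}

Solving for $\alpha$ and for $k$ gives the following corollary, which contains (B).

\begin{corollary}\label{cor:lower}
Suppose that $m-n+1\ge\lambda m$ for a constant $\lambda\in(0,1]$. For every $k\ge1$, an algorithm with $k$ queries per agent can guarantee $\alpha$-EFX only if $\alpha\le\frac2\lambda\, m^{-1/(2k-1)}$. Moreover, every constant $\alpha$ requires $\Omega(\log m)$ queries per agent.
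\end{corollary}

\begin{proof}
Theorem~\ref{thm:lower} gives $\alpha\le2(\lambda m)^{-1/(2k-1)}\le\frac2\lambda\,m^{-1/(2k-1)}$ and $2k-1\ge\frac{\log(\lambda m)}{\log(2/\alpha)}$.
\end{proof}

\section{Large Number of Agents}\label{sec:many}

The term $n$ in Theorem~\ref{thm:upper} pays for learning the top values, which may span an arbitrarily wide range. Algorithm~\ref{alg:pick} avoids this cost. It starts with one round of picks, which places the most valuable goods in different bundles. For goods far more valuable than an agent's own pick, her ranking then tells us enough.

Let $q=m^{1/(k+1)}$, where $1\le k\le m$. A larger $k$ would allow us to query every value and use the algorithm of \citet{AMN20}.

\begin{algorithm}[ht]
\caption{\textsc{Pick-and-Round}}\label{alg:pick}
\begin{algorithmic}[1]
\State In turn, each agent $i$ takes her highest-ranked available good, her \emph{pick}. Query its value $t_i$.
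\For{each agent $i$}
\State Find by binary search her \emph{large} goods, those with $v_i(g)>mt_i$.
\State For the other goods, use binary searches to obtain $\tv_i(g)$ by rounding $v_i(g)$ down to
\[
\{0\}\cup\{t_iq^{\ell}:\ \ell\in\mathbb{Z},\ -3(k+1)\le\ell\le k+1\}.
\]
\State For the large goods, from lowest to highest ranked, set $\tv_i(g)\gets1+\sum_{h:\,g\succ_i h}\tv_i(h)$.
\EndFor
\While{some good is unallocated} \Comment{Envy refers to the virtual valuations.}
\State While there is an envy cycle, give each agent on it the next bundle, which she envies.
\State Add an unallocated good to a bundle that nobody envies.
\EndWhile
\State \Return the resulting allocation $\bX$.
\end{algorithmic}
\end{algorithm}

Each exchange along a cycle permutes the bundles and strictly raises the sum of the agents' virtual values. So only finitely many exchanges occur in a row. When no cycle remains, some bundle is unenvied, and hence the algorithm terminates.

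\begin{theorem}\label{thm:many}
For every $n$ and every $1\le k\le m$, Algorithm~\ref{alg:pick} uses $O(k\log m)$ queries per agent, and its output is $\frac{1}{2m^{1/(k+1)}}$-EFX.
\end{theorem}

\begin{proof}
Each agent answers one query and $O(k)$ binary searches. Every bundle contains exactly one pick. Fix agents $i\ne j$ with $|X_j|\ge2$, so that $m\ge3$. A good that is nobody's pick was available when $i$ chose, so it is worth at most $t_i$ to her.

Let $g$ be the last good added to the bundle $X_j$, which is not a pick, and let $A=X_j\setminus\{g\}$. The virtual value of $i$ for her own bundle starts at $t_i$ and never decreases, and she did not envy $A$ when $g$ was added. Hence
\begin{equation}\label{eq:ece}
\tv_i(X_i)\ \ge\ \max\{t_i,\ \tv_i(A)\}.
\end{equation}
It suffices to show that $v_i(X_j)\le2q\,v_i(X_i)$.

\medskip\noindent{\bf Case 1: $X_i\cup A$ contains a large good of $i$.}
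Her highest-ranked good $h$ in $X_i\cup A$ is then large. Its virtual value exceeds that of all lower-ranked goods together, so \eqref{eq:ece} forces $h\in X_i$. The pick in $X_j$ lies in $A$ and is thus worth at most $v_i(h)$. The other goods of $X_j$ are together worth at most $mt_i<v_i(h)$. Therefore $v_i(X_j)\le2v_i(h)\le2v_i(X_i)$.

\medskip\noindent{\bf Case 2: $X_i\cup A$ contains no large good of $i$.}
The thresholds run from $t_i/m^3$ to $mt_i$, so every $h\in X_i\cup A$ satisfies $\tv_i(h)\le v_i(h)\le q\,\tv_i(h)+t_i/m^3$. Using $v_i(g)\le t_i$ and \eqref{eq:ece}, we get
\[
v_i(X_j)\ \le\ q\,\tv_i(A)+\frac{t_i}{m^2}+t_i\ \le\ \Big(q+1+\frac1{m^2}\Big)\,v_i(X_i)\ \le\ 2q\,v_i(X_i).
\]
The last step holds because $q-1\ge\frac{\ln m}{k+1}\ge\frac1{m+1}\ge\frac1{m^2}$.
\end{proof}

Since $\rho\le1$, this factor is at least the one in (A), whichever black box is used there.

\begin{corollary}\label{cor:many}
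For every constant $\varepsilon>0$ and any number of agents, $O(\log^2m)$ queries per agent suffice to compute a $\frac1{2(1+\varepsilon)}$-EFX allocation.
\end{corollary}

\begin{proof}
Take $k=\lceil\log_{1+\varepsilon}m\rceil$, so that $q\le1+\varepsilon$. If $k>m$, query every value instead.
\end{proof}

\section{Future Directions}

For $m\ge2n$, Corollaries~\ref{cor:lower} and~\ref{cor:many} place the number of queries per agent needed for a constant approximation between $\Omega(\log m)$ and $O(\log^2m)$. We do not close this gap. We also do not know whether the factor $\rho/(1+\varepsilon)$ of Corollary~\ref{cor:upper} can be reached for every black box with a number of queries that is polylogarithmic in $m$ and independent of $n$. Finally, Theorem~\ref{thm:lower} concerns deterministic algorithms, and it would be interesting to know how much randomization helps.

\end{document}
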